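\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title{Exact Threshold for Inelastic Matter Wave Scattering\\ from Bosons in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a matter wave scatters inelastically from the ground state of the Bose Hubbard model. We prove that, for every repulsion, filling and dimension, the spectrum of energy losses in the first Born approximation begins exactly at the Mott gap, and that this edge is reached at zero quasimomentum. For a chain of $N$ atoms, the inelastic background is of order $N$ when the probe energy exceeds the gap and is $o(N)$ when it lies below the gap. Slow probes therefore locate the boundary of the Mott phase exactly. The proof uses no expansion in the interaction or the tunneling. It rests on a basis of mirror even and mirror odd modes in which both the ground state and the current are nonnegative.
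\end{abstract}

\maketitle

Bosons held in an optical lattice realize the Bose Hubbard model with parameters that can be set in the laboratory~\cite{Jaksch}, and they pass from a superfluid to a Mott insulator as their repulsion grows~\cite{Fisher,Greiner}. A beam of slow atoms sent through such a crystal examines it in place, much as neutrons examine a solid. It is natural to ask whether the scattered beam can tell precisely where one phase ends and the other begins.

Sanders, Mintert and Heller calculated the Born cross section at the two ends of the phase diagram~\cite{SMH}. Without interactions they found an inelastic background proportional to the number of atoms. With negligible tunneling they found none for probe energies below the repulsion $U$. Between these limits they diagonalized a lattice of four sites. Matter wave scattering from an optical crystal has since been observed~\cite{Gadway}. Mayer, Rodriguez and Buchleitner treated weak repulsion by Bogoliubov theory and asked whether the background vanishes throughout the Mott lobes~\cite{Mayer1}. They later showed, to leading order in the tunneling, that it persists for probe energies above the gap, and they left open whether the cross section carries a quantitative mark of the transition~\cite{Mayer2}. An onset of the density or current response at the Mott gap has been found in variational mean field theory~\cite{Huber} and, for the chain, by strong coupling series and numerical renormalization~\cite{Ejima,Munster}. To our knowledge it has not been proved at general coupling.

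Two effects could separate the onset of scattering from the gap. A particle and a hole might bind, so that the target absorbs energy below the gap. The lowest excitations might also be dark to the probe, so that a gapless target looks like an insulator. General theorems connect the charge gap or the compressibility with neutral gaps and with condensation~\cite{Watanabe,Tasaki,Lemm}, but they do not identify the onset with the gap. We will exclude both effects at all couplings, including the critical one.

Our aim is an exact statement about a large uniform target. We take a periodic cubic lattice in $D\ge1$ dimensions, with even side $L$ and $N_L=L^D$ sites, and set $\hbar$ and the lattice spacing to one. Up to a multiple of the atom number, the Bose Hubbard Hamiltonian is
\begin{equation}
H=J\sum_{\langle xy\rangle}(a_x^\dagger-a_y^\dagger)(a_x-a_y)+\frac U2\sum_x n_x(n_x-1),\qquad J,U>0 .
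\end{equation}
Let $E_M$ be its lowest energy with $M$ atoms. The target is in the unique ground state $\psi$ with $N$ atoms, which is positive in the Fock basis and invariant under the lattice symmetries. We write $K=H-E_N$ and let $L\to\infty$ with $N/N_L\to\rho>0$.

The ground state energy per site converges to a convex function $e(\rho)$, uniformly for bounded fillings~\cite{Ruelle}. Open cubes give the same limit, since the repulsion bounds $\sum_x\av{n_x^2}$ by a multiple of the volume and so makes boundary terms negligible. The right and left derivatives $\mu_\pm$ of $e$ at $\rho$ are the ends of the range of chemical potentials over which the density stays at $\rho$. The Mott gap is
\begin{equation}
\Delta=\mu_+-\mu_- .
\end{equation}
As in Ref.~\cite{Fisher}, the Mott phase is the region $\Delta>0$, and the superfluid has $\Delta=0$. We assume nothing else about either phase.

A probe with energy $E_{\rm in}=k_0^2/2m$ and scattering length $a_s$ may leave the target in an excited state $\phi_\nu$, of quasimomentum $q_\nu\in(-\pi,\pi]^D$ and excitation energy $\omega_\nu<E_{\rm in}$. It then emerges with wavenumber $k_\nu=k_0(1-\omega_\nu/E_{\rm in})^{1/2}$. In the first Born approximation, with overlaps between different Wannier functions neglected, the inelastic cross section is~\cite{vanHove,SMH,Mayer2}
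\begin{equation}\label{born}
\frac{d\sigma_{\rm inel}}{d\Omega}=a_s^2N_L\sum_\nu\frac{k_\nu}{k_0}\,|W(\kappa)|^2\,\Phi_L(\kappa-q_\nu)\,|\ip{\phi_\nu}{n_0\psi}|^2 .
\end{equation}
Here $\kappa$ is the momentum transfer, $n_0$ is the occupation of the origin, and $\Phi_L(q)=N_L^{-1}|\sum_xe^{iq\cdot x}|^2$ depends only on components along the lattice. The form factor $W$ of one well is continuous, and we take it to have no zeros, as for Gaussian orbitals. The target enters through the dynamic structure factor $S_L$, the measure that gives weight $|\ip{\phi_\nu}{n_0\psi}|^2$ to the point $(q_\nu,\omega_\nu)$ for each excited state. Our result is that, for all $J,U,\rho>0$, all $D$ and every $\epsilon>0$,
\begin{gather}
\liminf_{L\to\infty}\int_{|q|<\epsilon,\ \omega<\Delta+\epsilon}\omega\,dS_L>0,\label{bright}\\
\lim_{L\to\infty}S_L(\omega<\Delta-\epsilon)=0.\label{dark}
\end{gather}
We first collect some properties of the target, then prove (\ref{bright}) and (\ref{dark}) in turn, and finally insert them into (\ref{born}). The letter $C$ denotes constants that do not depend on $L$ or on the auxiliary lengths and times. A local polynomial is a polynomial in the $a_x$ and $a_x^\dagger$ that does not depend on $L$, and $A_z$ is the translate of an operator $A$ by $z$.

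We begin with a bound on the occupation numbers. In first quantization, the lowest state of $H$ without any symmetry restriction is positive and hence bosonic. Dropping the terms that involve one atom, or adding an atom in the uniform orbital, therefore gives
\begin{equation}\label{add}
0\le E_{M+1}-E_M\le UM/N_L .
\end{equation}
For $p\le N$, let $\varphi=a_{x_1}\cdots a_{x_p}\psi$, with the sites chosen to maximize its norm. Commuting $H$ through the annihilators yields
\[
E_N\varphi=(H+UZ)\varphi+J\sum_{l=1}^p\sum_{|y-x_l|=1}\bigl(\varphi-\varphi|_{x_l\to y}\bigr),\qquad
Z=\sum_ln_{x_l}+\sum_{l<l'}\delta_{x_lx_{l'}} .
\]
By maximality, the double sum multiplying $J$ has a nonnegative inner product with $\varphi$. Since $H\ge E_{N-p}$ in this sector, (\ref{add}) shows that the mean of $Z$ in $\varphi$ is at most $pN/N_L$. Each Fock component of $\varphi$ is a component of $\psi$ times the square root of a product of $p$ positive integers whose sum is $Z+p$. The arithmetic-geometric mean inequality gives $1\ge\ip{\varphi}{(1+Z/p)^{-p}\varphi}$, and Jensen's inequality then gives
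\begin{equation}\label{moments}
\|a_{x_1}\cdots a_{x_p}\psi\|^2\le(1+N/N_L)^p
\end{equation}
for all choices of sites. Thus a normal ordered monomial of degree $r$ has expectation at most $C^r$. It also follows that cutting off a local polynomial at a large local atom number changes its action on $\psi$ arbitrarily little, uniformly in $L$.

We next need a way to speak of spectral thresholds. Let $v$ stand for a bounded sequence of vectors, one for each $L$, with $N+p$ atoms for a fixed integer $p$. By (\ref{add}), $K$ is bounded below on these sectors uniformly in $L$. We say that $v$ \emph{lies above} $E$ if its spectral weight in $K<E'$ tends to zero for every $E'<E$. This property is preserved by linear combinations, by $e^{-tK}$, and by approximation in norm uniformly in $L$. Put $\Gamma_\tau(v)=\ip{v}{e^{-\tau K}v}$ for $\tau\ge0$. If $v$ lies above $E$, then
\begin{equation}\label{decay}
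\limsup_L\Gamma_\tau(v)\le e^{-E\tau}\limsup_L\|v\|^2 .
\end{equation}
Conversely, the weight below $E'$ is at most $e^{E'\tau}\Gamma_\tau(v)$. Hence $v$ lies above $E$ whenever $\limsup_L\Gamma_\tau(v)\le e^{-E\tau+o(\tau)}$ as $\tau\to\infty$.

In a basis where $H$ has nonpositive off-diagonal elements, such as the Fock basis, $e^{-\tau K}$ is a nonnegative matrix. We say that $v$ \emph{dominates} $w$ if $|w|\le v$ component by component. In that case $\Gamma_\tau(w)\le\Gamma_\tau(v)$, so a vector dominated by one that lies above $E$ also lies above $E$.

The Fock basis is of no direct use here, because the density fluctuation has no definite sign in it. There is a second basis with the same property. Suppose that a symmetry $x\leftrightarrow\bar x$ exchanges two halves of a lattice, and that every bond between the halves joins a site to its image. For $x$ in the first half, define bosonic modes $c_x$ and $d_x$ by
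\begin{equation}\label{modes}
a_x=\frac{c_x-id_x}{\sqrt2},\qquad a_{\bar x}=\frac{c_x+id_x}{\sqrt2}.
\end{equation}
The tunneling within the halves becomes $-J(c_x^\dagger c_y+d_x^\dagger d_y+{\rm h.c.})$. A bond between the halves becomes $2Jd_x^\dagger d_x$, which is diagonal. The interaction on a pair of sites is a function of $n_x+n_{\bar x}=c_x^\dagger c_x+d_x^\dagger d_x$, plus
\[
-Un_xn_{\bar x}=-\frac U4\,(c_x^{\dagger2}+d_x^{\dagger2})(c_x^2+d_x^2).
\]
All off-diagonal elements of $H$ in the occupation basis of $c$ and $d$ are therefore nonpositive. They move single atoms and convert pairs $cc\leftrightarrow dd$. This is a bosonic form of the sum and difference variables of Ginibre and Lebowitz~\cite{Ginibre,Lebowitz}, which Messager and Miracle-Sol\'e applied to reflections~\cite{MMS}. We will use the identities
\begin{equation}\label{bilinears}
\begin{aligned}
i(a_{\bar x}^\dagger a_y-a_x^\dagger a_{\bar y})&=c_x^\dagger d_y+d_x^\dagger c_y, &\qquad
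a_x^\dagger a_y-a_{\bar x}^\dagger a_{\bar y}&=i(d_x^\dagger c_y-c_x^\dagger d_y),\\
a_x^\dagger a_y+a_{\bar x}^\dagger a_{\bar y}&=c_x^\dagger c_y+d_x^\dagger d_y, &
a_x^\dagger a_{\bar y}+a_{\bar x}^\dagger a_y&=c_x^\dagger c_y-d_x^\dagger d_y .
\end{aligned}
\end{equation}
In each row, the first operator is a nonnegative matrix that bounds the modulus of the second, entry by entry.

Consider first two uncoupled copies of the target, with $\bar x$ the copy of $x$. The state $\psi\otimes\psi$ is nonnegative in the new basis. Indeed, it is the normalized limit under imaginary time evolution of $(a_0^\dagger a_{\bar0}^\dagger)^N$ acting on the vacuum, and $a_0^\dagger a_{\bar0}^\dagger=(c_0^{\dagger2}+d_0^{\dagger2})/2$. For $A=a_x^\dagger a_y$, define the single copy functions
\[
\gamma(x-y)=\av A,\qquad F(z,\tau)=\ip{A_z\psi}{e^{-\tau K}A\psi},
\]
\[
G_+(z,\tau)=\ip{a_z^\dagger\psi}{e^{-\tau K}a_0^\dagger\psi},\qquad
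G_-(z,\tau)=\ip{a_z\psi}{e^{-\tau K}a_0\psi},\qquad G=G_+G_- .
\]
They are all nonnegative, as the Fock basis shows, and $G_+\le1+N/N_L$ by (\ref{add}). In the state $\psi\otimes\psi$, the imaginary time correlations of the four operators (\ref{bilinears}) with their translates are $2G$ and $2(F-\gamma^2)$ in the first row, and $2(F+\gamma^2)$ and $2G$ in the second. Domination gives
\begin{equation}\label{leb}
|F(z,\tau)-\gamma(x-y)^2|\le G(z,\tau)\le F(z,\tau)+\gamma(x-y)^2 .
\end{equation}
Likewise, $a_0^{2p}+a_{\bar0}^{2p}$ contains only the monomials $c_0^{2p-2l}d_0^{2l}$. Each of them occurs with a positive coefficient in $(a_0a_{\bar0})^p=2^{-p}(c_0^2+d_0^2)^p$. Hence
\begin{equation}\label{double}
\Gamma_\tau(a_0^{2p}\psi)\le C_p\,\Gamma_\tau(a_0^p\psi)^2,\qquad
\Gamma_\tau(a_0^{\dagger2p}\psi)\le C_p\,\Gamma_\tau(a_0^{\dagger p}\psi)^2 .
\end{equation}

Consider next a single target, with the mirror $\bar x=(1-x_1,x_2,\dots,x_D)$ and first half $-L/2<x_1\le0$. We call the resulting basis the mirror basis. Replacing the components of $\psi$ by their moduli cannot raise its energy, so uniqueness makes $\psi$ nonnegative in this basis, up to an overall phase. Let $j^\alpha=i(a_{e_\alpha}^\dagger a_0-a_0^\dagger a_{e_\alpha})$ be the current along the unit vector $e_\alpha$, in units of $J$. By (\ref{bilinears}), the current through the mirror,
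\begin{equation}\label{current}
j\equiv j^1=c_0^\dagger d_0+d_0^\dagger c_0 ,
\end{equation}
is a nonnegative matrix. So are its translates within the mirror plane.

The last property we need lets a threshold spread from one local operator to others. Work in either the Fock basis or the mirror basis. Fix a cube $Q$, which in the mirror basis lies in the first half and carries both modes. Let $X_{\xi'\xi}=|\xi'\rangle\langle\xi|$ replace the occupation pattern $\xi$ in $Q$ by $\xi'$. Call two patterns \emph{linked} if a chain of off-diagonal elements of $H$ acting within $Q$ joins them. In the Fock basis, any two patterns with the same atom number are linked. In the mirror basis, they are linked if they also have the same parity of the number of $d$ atoms, since we can gather the atoms on one site and convert pairs. We claim that
\begin{equation}\label{spread}
X_{\xi'\xi}\psi\ \text{lies above }E\quad\Longrightarrow\quad X_{\zeta'\zeta}\psi\ \text{lies above }E
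\end{equation}
whenever $\zeta$ is linked to $\xi$ and $\zeta'$ to $\xi'$.

To prove this, let $v=X_{\xi'\xi}\psi\ge0$. The quotient $(v-e^{-tK}v)/t$ is dominated by $(v+e^{-tK}v)/t$, which lies above $E$. For $t\le1$ it differs from $Kv$ in norm by at most $Ct\|K^2v\|$, and $K^2v=[H,[H,X_{\xi'\xi}]]\psi$ is bounded by (\ref{moments}). Thus the componentwise modulus $|Kv|$ lies above $E$. Now write $H=H_Q+H_{\rm out}-H_\partial$, where the nonnegative matrix $H_\partial$ moves one atom across the boundary of $Q$, and expand $Kv=[H,X_{\xi'\xi}]\psi$. If $\zeta'\ne\xi'$ has the same atom number as $\xi'$, the part of $Kv$ with pattern $\zeta'$ in $Q$ is $(H_Q)_{\zeta'\xi'}X_{\zeta'\xi}\psi$. The part with pattern $\xi'$ is
\[
\bigl[(H_Q)_{\xi'\xi'}-(H_Q)_{\xi\xi}\bigr]v+\sum_{\zeta\ne\xi}|(H_Q)_{\xi\zeta}|\,X_{\xi'\zeta}\psi+X_{\xi'\xi}H_\partial\psi ,
\]
in which every term after the first is nonnegative. A single move of either pattern therefore produces a vector dominated by a fixed multiple of $|Kv|+v$. Iteration proves (\ref{spread}).

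We can now prove (\ref{bright}), which says that the excitations at the gap are visible. The idea that positivity forces a simple field to couple to the lowest excitation goes back to Simon's work on scalar field theories~\cite{Simon}. Put $E=\Delta+\epsilon$ and suppose that, along some subsequence of sizes,
\begin{equation}\label{hyp}
\int_{|q|<\epsilon,\ \omega<E}\omega\,dS_L\longrightarrow0 .
\end{equation}
We work along this subsequence. We will show successively that $E$ is a threshold for the current, for every mirror odd local excitation, and for a separated particle and hole. This will force $\Delta\ge E$, a contradiction.

For the current, let $P_q$ project on quasimomentum $q$, so that $P_qA\psi=N_L^{-1}\sum_ze^{iq\cdot z}A_z\psi$. A vector with Fock components $g_n\psi_n$ satisfies
\[
\ip{g\psi}{Kg\psi}=\sum_{\{n,n'\}}|H_{nn'}|\,\psi_n\psi_{n'}\,|g_{n'}-g_n|^2 .
\]
Apart from a phase, $J\ip{g\psi}{j_z^\alpha\psi}$ is the sum of $|H_{nn'}|\psi_n\psi_{n'}(g_{n'}-g_n)^*$ over the pairs related by a hop from $z$ to $z+e_\alpha$. The weights in this sum add up to $J\gamma(e_\alpha)\le JN/N_L$. The Cauchy-Schwarz inequality therefore gives
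\begin{equation}\label{dia}
\|K^{-1/2}P_qj^\alpha\psi\|\le CN_L^{-1/2},
\end{equation}
where the inverse is defined because $j^\alpha\psi$ is orthogonal to $\psi$. Let $\Pi$ project on $K<E$, and set
\[
u_q=N_L^{1/2}\|\Pi K^{-1/2}P_qj\psi\|\le C,\qquad t_q=N_L^{1/2}\|\Pi K^{1/2}P_qn_0\psi\| .
\]
The continuity equation reads $KP_qn_0\psi=iJ\sum_\alpha(1-e^{iq_\alpha})P_qj^\alpha\psi$. Writing $q=(q_1,q_\perp)$, we obtain from it, (\ref{dia}) and (\ref{hyp}) that
\begin{equation}\label{cont}
|q_1|\,u_q\le C(t_q+|q_\perp|),\qquad N_L^{-1}\sum_{|q|<\epsilon}t_q^2\longrightarrow0 .
\end{equation}

This controls only small momenta close to the first axis. We therefore compare $j$ with a smoothed current that keeps its sign. For an integer $\ell\ge1$ and large $L$, define
\[
h(y)=\prod_\alpha4^{-\ell}\binom{2\ell}{\ell+y_\alpha},\qquad
\tilde a_x=\sum_yh(y-x)a_y,\qquad
B=i(\tilde a_{e_1}^\dagger\tilde a_0-\tilde a_0^\dagger\tilde a_{e_1}).
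\]
On the first half, both functions $h_\pm(y)=h(y)\pm h(\bar y)$ are nonnegative, and (\ref{modes}) gives
\[
B=\sum_{x,y}h_+(x)h_-(y)\,(c_x^\dagger d_y+d_y^\dagger c_x).
\]
The term $x=y=0$ is $j$ with coefficient $h(0)^2-h(e_1)^2\ge\ell^{-D-1}/C$. Hence $C\ell^{D+1}B\psi$ dominates $j\psi$ in the mirror basis.

The operator $B$ carries little large momentum. We have
\[
\sum_ze^{iq\cdot z}B_z=\sum_r\beta_q(r)\,O_{q,r},\qquad O_{q,r}=\sum_xe^{iq\cdot x}a_x^\dagger a_{x+r},
\]
with at most $C\ell^D$ values of $r$. The Fourier transform of $h$ is $\hat h(q)=\prod_\alpha\cos^{2\ell}(q_\alpha/2)$, so
\[
|\beta_q(r)|\le2\sup_{q'}\hat h(q')\hat h(q'+q)\le2\prod_\alpha\cos^{4\ell}(q_\alpha/4)\le2e^{-\ell|q|^2/8}.
\]
Moreover $\|K^{1/2}O_{q,r}\psi\|^2\le\av{[O_{q,r}^\dagger,[H,O_{q,r}]]}\le CN_L$, uniformly in $q$ and $r$. This follows from (\ref{moments}), because the double commutator consists of $O(N_L)$ monomials of degree at most four. Thus
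\begin{equation}\label{smooth}
\|K^{1/2}P_qB\psi\|\le C\ell^De^{-\ell|q|^2/8}N_L^{-1/2}.
\end{equation}

To restrict $q_\perp$, we sum the current over the plane $y_1=0$ with the weight $\chi_R(y)=\prod_{\alpha\ge2}(1-|y_\alpha|/R)_+$. For a chain this sum has a single term. The Fourier transform $\hat\chi_R(q_\perp)$ is nonnegative, has mean one over the zone, and concentrates at $q_\perp=0$ as $R\to\infty$. By (\ref{current}), every term of the sum is nonnegative. Using (\ref{dia}) and (\ref{smooth}), and separating $|q|\ge\epsilon$ and $K\ge E$ from the rest, we find
\begin{align}
\Gamma_\tau(j\psi)&\le C\ell^{D+1}\sum_{y:\,y_1=0}\chi_R(y)\ip{j_y\psi}{e^{-\tau K}B\psi}\nonumber\\
&=C\ell^{D+1}\sum_q\hat\chi_R(q_\perp)\ip{K^{-1/2}P_qj\psi}{e^{-\tau K}K^{1/2}P_qB\psi}\nonumber\\
&\le C\ell^{2D+1}\Bigl[e^{-\ell\epsilon^2/8}+e^{-E\tau}+N_L^{-1}\sum_{|q|<\epsilon}\hat\chi_R(q_\perp)\,u_q\Bigr].
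\end{align}
In the last sum, the modes with $|q_1|<\eta$ contribute at most $C(\eta+1/L)$. For the others, (\ref{cont}) gives $u_q\le C(t_q+|q_\perp|)/\eta$. The sum therefore vanishes when we let $L\to\infty$, then $R\to\infty$, and then $\eta\to0$. Choosing $\ell=\lceil8E\tau/\epsilon^2\rceil$ leaves $\limsup_L\Gamma_\tau(j\psi)\le e^{-E\tau+o(\tau)}$. Hence $j\psi$ lies above $E$.

Now take any cube $Q$ in the first half that contains the origin. By (\ref{current}), $j\psi$ dominates $X_{\xi'\xi}\psi$ whenever $\xi'$ arises from $\xi$ by converting one atom at the origin between $c$ and $d$. Such a pair exists for every nonzero atom number and for either parity of $\xi$. By (\ref{spread}), $X_{\zeta'\zeta}\psi$ lies above $E$ for all patterns with equal atom numbers and opposite parities. The mirror acts as $c\to c$, $d\to-d$. After a cutoff of the local atom number, every mirror odd, number conserving local polynomial is a finite combination of these $X_{\zeta'\zeta}$, for a large enough $Q$. Removing the cutoff by (\ref{moments}) gives
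\begin{equation}\label{odd}
A\psi\ \text{lies above }E\ \text{for every mirror odd, number conserving local polynomial }A.
\end{equation}
By lattice symmetry, (\ref{odd}) holds for every mirror of this kind. Two adjacent parallel mirrors compose to a translation by two sites. Hence $(A-A_z)\psi$ lies above $E$ for every number conserving local polynomial $A$ and every $z\in2\mathbb Z^D$.

Before we can separate a particle from a hole, we must exclude a condensate. We use an uncertainty argument of the type in Refs.~\cite{PS,Tasaki}. Pass to a further subsequence along which $\gamma$, the functions $G_\pm$ at integer $\tau$, and the spectral measures of $a_0^\dagger\psi$ and $a_0\psi$ converge. Let $b$ be the average of $a_x$ over a cube $Q$ of side $R$ at distance $R$ from the mirror, and let $\bar b$ be its image. Choose a real, mirror odd function $f$ that equals one on $Q$, is supported on $O(R^D)$ sites, and changes by at most $C/R$ between neighbors. The operators
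\[
Y_1=\sum_xf(x)n_x,\qquad Y_2=i(b^\dagger\bar b-\bar b^\dagger b)
\]
are Hermitian and odd. By (\ref{odd}), each obeys $2E\limsup_L\|Y\psi\|^2\le\limsup_L\av{[Y,[H,Y]]}$. For $Y_1$ the right side is at most $C\sum|\nabla f|^2\le CR^{D-2}$. For $Y_2$ it consists of $O(R^{3D})$ monomials with coefficients $O(R^{-4D})$, and so is at most $CR^{-D}$. Since $\av{[Y_1,Y_2]}=4i\av{b^\dagger\bar b}$, we obtain $\lim_L\av{b^\dagger\bar b}\le C/R$.

The limit of $\gamma$ is the Fourier transform of a finite positive measure, the momentum distribution. By dominated convergence, $\lim_L\av{b^\dagger\bar b}$ and $\lim_L\av{b^\dagger b}$ both tend, as $R\to\infty$, to the weight of that measure at zero momentum. Therefore
\begin{equation}\label{nobec}
\lim_{R\to\infty}\lim_L\av{b^\dagger b}=0 .
\end{equation}
The average of $G_-(x-y,\tau)$ over $x,y\in Q$ is $\Gamma_\tau(b\psi)\le e^{C\tau}\av{b^\dagger b}$. All its terms are nonnegative, and at least a fraction $2^{-D}$ of them have $x-y\in2\mathbb Z^D$. Since $G_+$ is bounded, the limiting functions satisfy $\inf_{z\in2\mathbb Z^D}G(z,\tau)=0$ and $\inf\gamma=0$. Also, (\ref{leb}) with $x=y$ and $\tau=0$ bounds the variance of $N_Q/R^D$ by $C\av{b^\dagger b}$, where $N_Q$ counts the atoms in $Q$. The filling of a large cube thus concentrates at $\rho$.

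Take $A=a_x^\dagger a_y$ and $z\in2\mathbb Z^D$. By (\ref{leb}),
\[
G(0,\tau)-G(z,\tau)-2\gamma(x-y)^2\le F(0,\tau)-F(z,\tau)=\tfrac12\Gamma_\tau\bigl((A-A_z)\psi\bigr).
\]
By (\ref{decay}) and (\ref{moments}), the right side is at most $Ce^{-E\tau}$ in the limit, with $C$ independent of $x$, $y$ and $z$. Taking the two infima gives $G_+(0,\tau)G_-(0,\tau)\le Ce^{-E\tau}$ for the limiting functions. The limiting spectral measures of $a_0^\dagger\psi$ and $a_0\psi$ have masses $1+\rho$ and $\rho$, because (\ref{moments}) bounds their second moments. Let $\lambda_+$ and $\lambda_-$ be the lower ends of their supports. Then $a_0^\dagger\psi$ lies above $\lambda_+$, $a_0\psi$ lies above $\lambda_-$, and letting $\tau\to\infty$ shows that
\begin{equation}\label{ph}
\lambda_++\lambda_-\ge E .
\end{equation}

It remains to pass from one particle to a finite density of them. By (\ref{double}), whenever $p$ is a power of two, $a_0^{\dagger p}\psi$ lies above $p\lambda_+$ and $a_0^p\psi$ lies above $p\lambda_-$. Let $Q$ now be a cube of side $R$ containing the origin, and work in the Fock basis. These vectors dominate $X_{\xi'\xi}\psi$ for the corresponding patterns with all atoms at the origin. By (\ref{spread}), $X_{\zeta'\zeta}\psi$ lies above $p\lambda_\pm$ whenever the atom number of $\zeta'$ differs from that of $\zeta$ by $\pm p$.

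Let $\varphi_s$ be the ground state of $H_Q$ with $s$ atoms, and $\mathcal E_s$ its energy. Fix $0<\eta<\rho/3$ and a power of two $p$ with $\eta R^D\le p<2\eta R^D$. Let $I$ be the set of integers $s$ with $|s/R^D-\rho|\le\eta$, and let $\mathcal P$ be the probability that $N_Q\in I$. For each pattern $\xi$ with $s\in I$ atoms, put $V_\xi=|\varphi_{s\pm p}\rangle\langle\xi|$. Then, as $L\to\infty$,
\begin{equation}
p\lambda_\pm\mathcal P-o(1)\le\sum_\xi\av{V_\xi^\dagger[H,V_\xi]}\le\mathcal P\max_{s\in I}(\mathcal E_{s\pm p}-\mathcal E_s)+CR^{D-1}.
\end{equation}
The first inequality holds because each $V_\xi\psi$ lies above $p\lambda_\pm$. The second uses $H_Q\ge\mathcal E_s$ on $s$ atoms, $V_\xi^\dagger H_\partial V_\xi=0$, and $\|H_\partial\psi\|\le CR^{D-1}$. Divide by $p$ and let $R\to\infty$, so that $\mathcal P\to1$. By convexity, $\lambda_+$ is at most the right derivative of $e$ at $\rho+3\eta$, and $-\lambda_-$ is at least its left derivative at $\rho-3\eta$. As $\eta\to0$ we find $\lambda_+\le\mu_+$ and $\lambda_-\le-\mu_-$. With (\ref{ph}) this gives $\Delta\ge E=\Delta+\epsilon$. The supposition (\ref{hyp}) is therefore false, and (\ref{bright}) is proved.

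We turn to (\ref{dark}), which says that the Mott insulator does not absorb below its gap. Setting $x=y$ and $z=0$ in (\ref{leb}) gives
\begin{equation}\label{nobound}
\int e^{-\tau\omega}\,dS_L\le\Gamma_\tau(a_0^\dagger\psi)\,\Gamma_\tau(a_0\psi).
\end{equation}
Spencer and Feldman used the analogous inequality to exclude bound states in $\phi^4$ theory~\cite{Spencer,Feldman}. By (\ref{decay}) and its converse, it suffices to show that $a_0^\dagger\psi$ lies above $\mu_+$ and $a_0\psi$ above $-\mu_-$. We adapt the standard argument that a state of minimal energy density is locally stable~\cite{BKR}.

Let $A$ be a local polynomial that changes the atom number by $\pm1$, cut off at first so that it is bounded. On a fixed positive density of translates of its support, disjoint and with no bond joining two of them, apply the operation with Kraus operators $\sqrt\eta\,A$ and $(1-\eta A^\dagger A)^{1/2}$. The changes in the mean of $H-\mu_\pm\sum_xn_x$ add, and each equals
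\[
\eta\,\ip{A\psi}{(K\mp\mu_\pm)A\psi}+O(\eta^2),
\]
uniformly in $L$. The resulting state has bounded filling, and $\rho$ minimizes $e(\rho')-\mu_\pm\rho'$. The total change is therefore at least $-o(N_L)$. Let $L\to\infty$, then $\eta\to0$, and remove the cutoff by (\ref{moments}). This yields
\begin{equation}\label{stable}
\liminf_L\ip{A\psi}{(K\mp\mu_\pm)A\psi}\ge0 .
\end{equation}

Let $\nu_+$ and $\nu_-$ be any subsequential limits of the spectral measures of $a_0^\dagger\psi$ and $a_0\psi$. Powers of $K$ act on these vectors as repeated commutators with $H$, which are local polynomials. All moments thus converge, and (\ref{stable}) gives
\begin{equation}\label{poly}
\int(\omega\mp\mu_\pm)\,g(\omega)^2\,d\nu_\pm\ge0
\end{equation}
for every real polynomial $g$. By Wick's theorem, the commutator of $H$ with a normal ordered monomial of degree $r$ is a combination of such monomials of degree at most $r+2$, whose coefficients have absolute sum at most $Cr^2$. By (\ref{moments}), the $p$th moment of $\nu_\pm$ is then at most $C^p(p!)^2\le C^p(2p)!$ in modulus.

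Choose $\omega_0$ so that $\omega+\omega_0\ge1$ on the support of $\nu_\pm$. Substitute $\omega+\omega_0=s^2$ in the measure $(\omega+\omega_0)\,d\nu_\pm$, and symmetrize in $s$. The resulting measure has a finite exponential moment in $|s|$, so polynomials are dense in its $L^2$ space. Taking even parts shows that polynomials in $\omega$ are dense in $L^2((\omega+\omega_0)\,d\nu_\pm)$. We may therefore take $g$ in (\ref{poly}) to be the indicator of $\omega<\pm\mu_\pm$. It follows that $\nu_\pm$ has no weight there, and (\ref{nobound}) completes the proof of (\ref{dark}).

We now insert these results into the cross section. Take first the geometry of Refs.~\cite{SMH,Mayer1,Mayer2}, a chain at normal incidence. Let $\sigma_{\rm inel}$ be the integral of (\ref{born}) over all angles, or over any fixed cone around the forward direction. Here $k_\nu\,d\Omega=d\kappa_1\,d\vartheta$, where $\vartheta$ is the azimuth about the chain. Since $\Phi_L$ has integral $2\pi$ over each period, $\sigma_{\rm inel}\le Ca_s^2N\,S_L(\omega<E_{\rm in})$, and the total mass of $S_L$ is bounded by (\ref{moments}). If $E_{\rm in}>\Delta$, choose $\epsilon<E_{\rm in}-\Delta$ so small that, for all losses below $\Delta+\epsilon$, the cone contains $|\kappa_1|<2\epsilon$ over a fixed range of $\vartheta$. The function $\Phi_L$ concentrates at zero argument, so each state counted in (\ref{bright}) contributes at least a fixed multiple of $a_s^2N$ times its weight. We conclude that
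\begin{equation}\label{main}
\begin{aligned}
&\lim_{N\to\infty}\frac{\sigma_{\rm inel}}{Na_s^2}=0 &&\text{if }E_{\rm in}<\Delta,\\
0<{}&\liminf_{N\to\infty}\frac{\sigma_{\rm inel}}{Na_s^2}\le\limsup_{N\to\infty}\frac{\sigma_{\rm inel}}{Na_s^2}<\infty\qquad&&\text{if }E_{\rm in}>\Delta .
\end{aligned}
\end{equation}

In higher dimensions, the gap appears as the edge of the loss spectrum of a probe with $E_{\rm in}>\Delta$. For a planar lattice at normal incidence, $d\Omega$ is comparable to $d^2\kappa$ in a narrow forward cone, for losses bounded away from $E_{\rm in}$. For a three dimensional lattice, averaging over incident and outgoing directions gives $\kappa$ the density $(8\pi k_0k_\nu|\kappa|)^{-1}$ on the shell $k_0-k_\nu<|\kappa|<k_0+k_\nu$. We then require the probe to be fast enough that the shell at $\omega=\Delta$ contains a nonzero reciprocal lattice vector. In both cases the same estimates apply. Every closed window of positive losses below $\Delta$ receives a cross section $o(N)$, and every neighborhood of $\Delta$ receives at least a fixed multiple of $N$.

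The contrast that Ref.~\cite{SMH} found between its two limits thus extends over the whole phase diagram, with a sharp dividing line. For a long chain, a background of order $N$ survives at every positive probe energy if and only if $\Delta=0$. In the Mott phase it is absent for slow probes, up to the phase boundary, and the energy at which it appears is the width of the density plateau. This answers the questions of Refs.~\cite{Mayer1,Mayer2}: the threshold of the inelastic cross section is itself an order parameter of the transition. Since $e$ is convex, $\Delta$ vanishes at all but countably many fillings. At those generic fillings the background persists for arbitrarily slow probes and arbitrarily strong repulsion.

These conclusions concern a uniform lattice at zero temperature, probed in the first Born approximation. The proof fixes the position of the edge, but gives neither the size of the signal just above it nor its shape. The sign structure in (\ref{modes}) needs only a mirror symmetry, unfrustrated tunneling and on-site repulsion. It is therefore also present in symmetric traps and superlattices, where it may help to decide which excitations a matter wave can reach.

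\begin{thebibliography}{99}
\bibitem{Jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
\bibitem{Greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch, and I. Bloch, Nature \textbf{415}, 39 (2002).
\bibitem{SMH} S. N. Sanders, F. Mintert, and E. J. Heller, Phys. Rev. Lett. \textbf{105}, 035301 (2010); arXiv:0910.1873.
\bibitem{Gadway} B. Gadway, D. Pertot, J. Reeves, and D. Schneble, Nature Phys. \textbf{8}, 544 (2012).
\bibitem{Mayer1} K. Mayer, A. Rodriguez, and A. Buchleitner, Phys. Rev. A \textbf{90}, 023629 (2014); arXiv:1406.6303.
\bibitem{Mayer2} K. Mayer, A. Rodriguez, and A. Buchleitner, Phys. Rev. A \textbf{91}, 053633 (2015); arXiv:1503.03661.
\bibitem{Huber} S. D. Huber, E. Altman, H. P. B\"uchler, and G. Blatter, Phys. Rev. B \textbf{75}, 085106 (2007).
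\bibitem{Ejima} S. Ejima \emph{et al.}, Phys. Rev. A \textbf{85}, 053644 (2012); arXiv:1203.1120.
\bibitem{Munster} K. zu M\"unster, F. Gebhard, S. Ejima, and H. Fehske, Phys. Rev. A \textbf{89}, 063623 (2014); arXiv:2507.03125.
\bibitem{Watanabe} H. Watanabe, Phys. Rev. Lett. \textbf{118}, 117205 (2017); arXiv:1609.09543.
\bibitem{Tasaki} H. Tasaki and H. Watanabe, Phys. Rev. B \textbf{104}, L180501 (2021); arXiv:2105.10692.
\bibitem{Lemm} M. Lemm, B. Nachtergaele, S. Warzel, and A. Young, arXiv:2410.11645.
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{vanHove} L. Van Hove, Phys. Rev. \textbf{95}, 249 (1954).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Lebowitz} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. \textbf{17}, 245 (1977).
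\bibitem{Simon} B. Simon, Commun. Math. Phys. \textbf{31}, 127 (1973).
\bibitem{PS} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\bibitem{Spencer} T. Spencer, Commun. Math. Phys. \textbf{39}, 77 (1974).
\bibitem{Feldman} J. Feldman, Can. J. Phys. \textbf{52}, 1583 (1974).
\bibitem{BKR} O. Bratteli, A. Kishimoto, and D. W. Robinson, Commun. Math. Phys. \textbf{64}, 41 (1978).
\end{thebibliography}

\end{document}
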